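\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}

\newcommand{\indicator}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Partial Linear Eigenvalue Statistics without Rigidity]{Partial Linear Eigenvalue Statistics without Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Delete $k$ eigenvalues, chosen uniformly at random, from an $n\times n$ Wigner or sample covariance matrix, and sum a test function over the rest. O'Rourke and Soshnikov found the limiting fluctuations of this sum for fixed $k$ and for $\min\{k,n-k\}\to\infty$, using rigidity of the eigenvalues. We give a short proof of their theorems under weaker moment assumptions. Rigidity is replaced by an exact identity, and the sampling estimates we need are proved directly.
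\end{abstract}

\maketitle

\section{Introduction}

This note concerns the two matrix models treated by O'Rourke and Soshnikov in \cite{OS}.

\subsection{Wigner Random Matrices}

\begin{definition}[Wigner matrix]
A real symmetric matrix $M_n=n^{-1/2}(w_{njl})_{1\le j,l\le n}$ is a \emph{Wigner matrix} if the variables $w_{njl}$, $j\le l$, are independent and centered, with variance $1$ for $j<l$ and variance $\sigma^2$ for $j=l$.
\end{definition}

Given a random real symmetric $n\times n$ matrix $H$, write $\lambda_1(H)\le\dots\le\lambda_n(H)$ for its eigenvalues. Its \emph{unordered} eigenvalues are $\mu_j(H):=\lambda_{\pi(j)}(H)$, where $\pi$ is a uniform random permutation of $\{1,\dots,n\}$ independent of $H$.

\begin{definition}[Condition {\bf W}]
A sequence of Wigner matrices satisfies condition {\bf W} if $\E w_{njl}^4=m_4<\infty$ for all $n$ and all $j<l$, and if $\Lambda_n(\delta\sqrt n)\to0$ for every $\delta>0$, where
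$$ \Lambda_n(T):=\frac1{n^2}\sum_{j<l}\E\big[w_{njl}^4\indicator{|w_{njl}|>T}\big]+\frac1n\sum_{j}\E\big[w_{njj}^2\indicator{|w_{njj}|>T}\big]. $$
\end{definition}

\begin{remark}\label{rem:C0}
In addition to a common fourth moment, \cite{OS} assumes a condition {\bf C0} with exponent $p=0$ or $p=1$. That condition asks that, for some $\eps>0$, the two terms of $\Lambda_n(n^{1/2-\eps})$ tend to zero after multiplication by $n^{p/2+4\eps}$ and $n^{p/2+2\eps}$ respectively. Since $\Lambda_n$ is nonincreasing, these hypotheses imply {\bf W}.
\end{remark}

\subsection{Sample Covariance Random Matrices}

\begin{definition}[Sample covariance matrix]
A \emph{sample covariance matrix} is a matrix $A_n=\frac1nX_n^{\mathrm T}X_n$, where the entries $x_{njl}$ of the $n\times n$ matrix $X_n$ are real, independent and centered, with variance $1$.
\end{definition}

\begin{definition}[Condition {\bf S}]
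A sequence of sample covariance matrices satisfies condition {\bf S} if $\E x_{njl}^4=m_4$ for all $n,j,l$, and $\sup_{n,j,l}\E|x_{njl}|^{4+\eps}<\infty$ for some $\eps>0$.
\end{definition}

The hypotheses in \cite{OS} are a common fourth moment and a condition {\bf C1}, under which the entries are symmetric and uniformly sub-Gaussian. They imply {\bf S}.

\subsection{Known Results}

We use two results from random matrix theory, both of which are also inputs to \cite{OS}. The first is the law of large numbers for the spectrum. The semicircle and Marchenko-Pastur distributions have densities
$$ \frac1{2\pi}\sqrt{4-x^2}\ \text{ on }[-2,2] \qquad\text{and}\qquad \frac1{2\pi}\sqrt{\frac{4-x}{x}}\ \text{ on }(0,4]. $$

\begin{theorem}[Global laws; {\cite[Theorems 2.9 and 3.10]{BS}}]\label{thm:lln}
Let $g$ be bounded and continuous. Under condition {\bf W},
$$ \frac1n\sum_{j=1}^n g(\lambda_j(M_n))\longrightarrow\E g(\psi) $$
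in probability, where $\psi$ has the semicircle distribution. Under condition {\bf S}, the same holds for $A_n$, where $\psi$ has the Marchenko-Pastur distribution.
\end{theorem}

These laws require only the Lindeberg condition for second moments of the entries, which follows here from Markov's inequality.

The second result is Shcherbina's central limit theorem for the full linear statistic. Let $\mathcal H_s$ be the space of real functions $f$ whose Fourier transform satisfies
$$ \int(1+2|u|)^{2s}|\hat f(u)|^2\,du<\infty. $$
We always take $s>3/2$ and the continuous representative of $f$, which is bounded and Lipschitz.

\begin{theorem}[Full linear statistics; {\cite[Theorems 1 and 2]{S}}]\label{thm:clt}
Let $f\in\mathcal H_s$ with $s>3/2$. Under condition {\bf W},\footnote{This is the form quoted in \cite{OS}. The arXiv version of \cite{S} imposes the fourth moment Lindeberg condition on the diagonal as well, which makes no difference. Let $T=\delta_n\sqrt n$ with $\delta_n\to0$ slowly. For each diagonal entry $w$, put $\hat w=w\indicator{|w|\le T}$ and replace $w$ by $w'=\hat w-\E\hat w+T\eta$, where $\eta\in\{0,\pm1\}$ is an independent symmetric variable chosen so that $\var w'=\sigma^2$. Then $|w'|\le 3T$ and $\E|w-w'|\le4T^{-1}\E[w^2\indicator{|w|>T}]$. As $f$ is Lipschitz, $\tr f(M_n)$ changes by $O(\Lambda_n(T)/\delta_n)=o(1)$ in $L^1$.}
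$\tr f(M_n)-\E\tr f(M_n)$ converges in distribution to $N(0,v^2[f])$, where
\begin{align*}
v^2[f]&:=Q[f]+\frac{m_4-3}{2\pi^2}\left(\int_{-2}^2\frac{f(x)(2-x^2)}{\sqrt{4-x^2}}\,dx\right)^2+\frac{\sigma^2-2}{4\pi^2}\left(\int_{-2}^2\frac{f(x)\,x}{\sqrt{4-x^2}}\,dx\right)^2,\\
Q[f]&:=\frac1{2\pi^2}\int_{-2}^2\int_{-2}^2\left(\frac{f(x)-f(y)}{x-y}\right)^2\frac{4-xy}{\sqrt{4-x^2}\sqrt{4-y^2}}\,dx\,dy.
\end{align*}
Under condition {\bf S}, $\tr f(A_n)-\E\tr f(A_n)$ converges in distribution to $N(0,v_{\mathrm{SC}}^2[f])$, where
$$ v_{\mathrm{SC}}^2[f]:=Q[f(\cdot+2)]+\frac{m_4-3}{4\pi^2}\left(\int_0^4\frac{f(x)(x-2)}{\sqrt{4-(x-2)^2}}\,dx\right)^2. $$
\end{theorem}

The factor $f(x)$ in the last integral appears in \cite{S}. It is missing, by a misprint, from the arXiv version of \cite{OS}.

\subsection{Main Results}

Johansson \cite[Remark 2.1]{J} observed, for Haar unitary matrices, that omitting one eigenvalue from a linear statistic can destroy its Gaussian limit. O'Rourke and Soshnikov \cite{OS} determined the limits of
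$$ S_{n,k}[f]:=\sum_{j=1}^{n-k}f(\mu_j(M_n)) \qquad\text{and}\qquad T_{n,k}[f]:=\sum_{j=1}^{n-k}f(\mu_j(A_n)). $$
O'Rourke and Williams \cite{OW} later treated non-Hermitian matrices by means of a local circular law. Related models include partial sums over ordered eigenvalues \cite{BPZ} and independently thinned determinantal processes \cite{BD,L}.

We prove the four main theorems of \cite{OS} (Theorems 10, 11, 13 and 14 of the arXiv version), with {\bf C0} and {\bf C1} weakened to {\bf W} and {\bf S}. In all four statements $f\in\mathcal H_s$ for some $s>3/2$, and
$$ \alpha_{n,k}:=\sqrt{\frac{n}{k(n-k)}}=\sqrt{\frac1k+\frac1{n-k}}. $$

\begin{theorem}\label{thm:w:finite}
Assume condition {\bf W} and fix an integer $k\ge1$. Then
$$ S_{n,k}[f]-\E S_{n,k}[f]\longrightarrow G-\sum_{j=1}^k\big[f(\psi_j)-\E f(\psi_j)\big] $$
in distribution. Here $G,\psi_1,\dots,\psi_k$ are independent, $G$ has law $N(0,v^2[f])$, and each $\psi_j$ has the semicircle distribution.
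\end{theorem}

\begin{theorem}\label{thm:w:infty}
Assume condition {\bf W} and let $k=k(n)$ satisfy $\min\{k,n-k\}\to\infty$. Then
$$ \alpha_{n,k}\big(S_{n,k}[f]-\E S_{n,k}[f]\big)\longrightarrow N(0,\var f(\psi)) $$
in distribution, where $\psi$ has the semicircle distribution.
\end{theorem}

The sample covariance statements have the same form.

\begin{theorem}\label{thm:sc:finite}
Assume condition {\bf S} and fix an integer $k\ge1$. Then
$$ T_{n,k}[f]-\E T_{n,k}[f]\longrightarrow G-\sum_{j=1}^k\big[f(\psi_j)-\E f(\psi_j)\big] $$
in distribution. Here $G,\psi_1,\dots,\psi_k$ are independent, $G$ has law $N(0,v_{\mathrm{SC}}^2[f])$, and each $\psi_j$ has the Marchenko-Pastur distribution.
\end{theorem}

\begin{theorem}\label{thm:sc:infty}
Assume condition {\bf S} and let $k=k(n)$ satisfy $\min\{k,n-k\}\to\infty$. Then
$$ \alpha_{n,k}\big(T_{n,k}[f]-\E T_{n,k}[f]\big)\longrightarrow N(0,\var f(\psi)) $$
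in distribution, where $\psi$ has the Marchenko-Pastur distribution.
\end{theorem}

The proof in \cite{OS} also views the deleted eigenvalues as a sample without replacement. It replaces them by their classical locations, so that the sample comes from a deterministic population. This step requires a rigidity theorem for each ensemble, derived from \cite{EYY,LY,BYY}. The resulting sum is then analyzed by the martingale central limit theorem.

We instead condition on the matrix and center the sample at the \emph{empirical} mean $\frac1n\tr f(M_n)$. The centered sample has conditional mean exactly zero, so no approximation error arises in the expectation. Its limiting conditional law depends only on the global distribution of the spectrum. Thus nothing needs to be known about individual eigenvalues.

The sampling facts involved are classical. The comparison of sampling with and without replacement is the one underlying the finite de Finetti theorem of Diaconis and Freedman \cite{DF}. The central limit theorem for a finite population is due to Erd\H os and R\'enyi \cite{ER} and H\'ajek \cite{H}, and our proof of it uses H\'ajek's binomial sample size. Chernoff and Teicher \cite{CT} proved a related theorem for exchangeable variables with a fixed sum. The contribution of this note is the observation that these facts, applied conditionally on the spectrum, make rigidity unnecessary.

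\subsection{Notation and Overview}

All limits are taken as $n\to\infty$, and $i=\sqrt{-1}$. We write $\E_\pi$ for the average over $\pi$ with the matrix held fixed.

Section \ref{sec:w} treats Wigner matrices and Section \ref{sec:sc} treats sample covariance matrices. The one lemma we need is proved in Appendix \ref{sec:lemma}.

\section{Proof of Theorems \ref{thm:w:finite} and \ref{thm:w:infty}}\label{sec:w}

After multiplying $f$ by a constant, we may assume $|f|\le1/2$. Put
$$ y_j:=f(\lambda_j(M_n)),\qquad L_n:=\sum_{j=1}^ny_j,\qquad Y:=f(\psi). $$
Theorem \ref{thm:lln}, applied to $g\circ f$, and Theorem \ref{thm:clt} give the following two facts.
\begin{enumerate}[(A)]
\item For every continuous $g:\R\to\mathbb C$, we have $\frac1n\sum_jg(y_j)\to\E g(Y)$ in probability.
\item $L_n-\E L_n$ converges in distribution to $G$.
\end{enumerate}

Define
$$ a_j:=y_j-\frac{L_n}n,\qquad R:=\sum_{j=n-k+1}^na_{\pi(j)},\qquad Z_n:=\Big(1-\frac kn\Big)(L_n-\E L_n). $$
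Then $S_{n,k}[f]=(1-k/n)L_n-R$. Since $\sum_ja_j=0$, we have $\E_\pi R=0$, and therefore
\begin{equation}\label{eq:id}
S_{n,k}[f]-\E S_{n,k}[f]=Z_n-R.
\end{equation}
The term $Z_n$ is a function of the matrix alone. Given the matrix, $R$ is described by the next lemma.

\begin{lemma}[Sampling estimates]\label{lemma}
Let $a_1,\dots,a_n\in[-1,1]$ be deterministic numbers with sum zero, and put $d_n^2:=\frac1n\sum_ja_j^2$. Let $1\le k<n$, and let $R$ be the sum of the $a_j$ over a uniformly chosen set of $k$ indices. Then, with $\alpha=\alpha_{n,k}$, for every $t\in\R$,
\begin{align}
\bigg|\E e^{itR}-\Big(\frac1n\sum_{j=1}^ne^{ita_j}\Big)^k\bigg|&\le\frac{k^2}n,\label{eq:small}\\
\Big|\E e^{it\alpha R}-e^{-d_n^2t^2/2}\Big|&\le|t|\sqrt\alpha+|t|^3\alpha+\frac{t^4}n.\label{eq:large}
\end{align}
\end{lemma}

The right-hand sides do not depend on the $a_j$, so the lemma applies to every realization of the matrix, with $\E_\pi$ in place of $\E$.

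\begin{proof}[Proof of Theorem \ref{thm:w:finite}]
Fix $t\in\R$ and let $\chi(t):=\E e^{-it(Y-\E Y)}$. By (A),
$$ \frac1n\sum_{j=1}^ne^{-ita_j}=e^{itL_n/n}\cdot\frac1n\sum_{j=1}^ne^{-ity_j}\longrightarrow\chi(t) $$
in probability. By \eqref{eq:small}, $\E_\pi e^{-itR}\to\chi(t)^k$ in probability, and hence in $L^1$ by boundedness. Now \eqref{eq:id} gives
\begin{equation}\label{eq:factor}
\E e^{it(S_{n,k}[f]-\E S_{n,k}[f])}=\E\big[e^{itZ_n}\,\E_\pi e^{-itR}\big]=\chi(t)^k\,\E e^{itZ_n}+o(1).
\end{equation}
By (B) and $k/n\to0$, the right-hand side tends to $\chi(t)^k\,\E e^{itG}$. This is the characteristic function of the claimed limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:w:infty}]
Here $\alpha=\alpha_{n,k}\to0$, so $\alpha Z_n\to0$ in probability by (B). By (A),
$$ d_n^2=\frac1n\sum_{j=1}^ny_j^2-\Big(\frac{L_n}n\Big)^2\longrightarrow\var Y $$
in probability. Hence \eqref{eq:large} and bounded convergence give, for every $t\in\R$,
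$$ \E e^{-it\alpha R}=\E e^{-d_n^2t^2/2}+o(1)\longrightarrow e^{-t^2\var Y/2}. $$
Thus $-\alpha R$ converges in distribution to $N(0,\var Y)$. By \eqref{eq:id} and Slutsky's theorem, so does $\alpha(S_{n,k}[f]-\E S_{n,k}[f])$.
\end{proof}

\begin{remark}
Any proof of Theorem \ref{thm:w:finite} must use or reprove (B), because the two statements are equivalent given (A). Indeed, \eqref{eq:factor} was derived from (A) alone. If the conclusion of Theorem \ref{thm:w:finite} holds, then $\E e^{itZ_n}\to\E e^{itG}$ whenever $\chi(t)\ne0$. As $\chi$ is entire and $\chi(0)=1$, such $t$ form a dense set containing a neighborhood of $0$. So $(Z_n)$ is tight and every limit point has the law of $G$, which gives (B).
\end{remark}

\section{Proof of Theorems \ref{thm:sc:finite} and \ref{thm:sc:infty}}\label{sec:sc}

Section \ref{sec:w} used only the boundedness of $f$ and the facts (A) and (B). Take $y_j:=f(\lambda_j(A_n))$, let $\psi$ have the Marchenko-Pastur distribution, and let $G$ have law $N(0,v_{\mathrm{SC}}^2[f])$. Under condition {\bf S}, Theorems \ref{thm:lln} and \ref{thm:clt} again give (A) and (B). The two proofs above therefore apply word for word, with $T_{n,k}[f]$ in place of $S_{n,k}[f]$. \qed

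\begin{remark}
The argument applies to any uniformly bounded real array $(y_j)$ satisfying (A). When $\min\{k,n-k\}\to\infty$, (B) can be weakened to the assumption that $k^{-1/2}(L_n-\E L_n)\to0$ in probability, since $\alpha_{n,k}(1-k/n)\le k^{-1/2}$. For non-Hermitian matrices with i.i.d.\ entries, the circular law supplies (A). So for bounded continuous real test functions, the restriction $k=O(n^{1/4-\eps})$ in \cite{OW} can be removed, with $\alpha_{n,k}$ as the normalization.
\end{remark}

\appendix

\section{Proof of Lemma \ref{lemma}}\label{sec:lemma}

For \eqref{eq:small}, draw $k$ independent uniform indices $J_1,\dots,J_k$, and put $V:=e^{it(a_{J_1}+\dots+a_{J_k})}$. Let $D$ be the event that the indices are distinct. Then $\E V=(\frac1n\sum_je^{ita_j})^k$ and $\E[V\mid D]=\E e^{itR}$. Since $|V|=1$, these differ by at most $2\Prob(D^c)\le2\binom k2/n\le k^2/n$.

For \eqref{eq:large}, we follow H\'ajek \cite{H} and randomize the sample size. Let $\pi$ be a uniform permutation and put $R_m:=\sum_{j\le m}a_{\pi(j)}$, so that $R$ has the law of $R_k$. Let $B$ be binomial with parameters $n$ and $p:=k/n$, independent of $\pi$. Then $\E B=k$ and $\var B=np(1-p)=\alpha^{-2}$.

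Because the $a_j$ sum to zero, $\E[a_{\pi(j)}a_{\pi(l)}]=-d_n^2/(n-1)\le0$ for $j\ne l$. Hence $\E(R_m-R_k)^2\le|m-k|$ for each $m$, and so $\E(R_B-R_k)^2\le\E|B-k|\le\alpha^{-1}$. It follows that
\begin{equation}\label{eq:couple}
\big|\E e^{it\alpha R_k}-\E e^{it\alpha R_B}\big|\le|t|\,\alpha\,\E|R_B-R_k|\le|t|\sqrt\alpha.
\end{equation}

The set $\{\pi(j):j\le B\}$ equals any given set of size $m$ with probability $p^m(1-p)^{n-m}$. Its membership indicators $\xi_1,\dots,\xi_n$ are therefore independent Bernoulli variables with mean $p$. Using $\sum_ja_j=0$ once more,
$$ \alpha R_B=\sum_{j=1}^nU_j,\qquad U_j:=\alpha a_j(\xi_j-p). $$
The $U_j$ are independent and centered, with $|U_j|\le\alpha$ and $\E U_j^2=a_j^2/n\le1/n$. Comparing both terms below with $1-t^2a_j^2/(2n)$ by Taylor's formula, we get
$$ \Big|\E e^{itU_j}-e^{-t^2a_j^2/(2n)}\Big|\le\frac{|t|^3\alpha}{6n}+\frac{t^4}{8n^2}. $$
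For complex numbers of modulus at most one, $|\prod_jz_j-\prod_jz_j'|\le\sum_j|z_j-z_j'|$. Therefore
$$ \Big|\E e^{it\alpha R_B}-e^{-d_n^2t^2/2}\Big|\le\frac{|t|^3\alpha}6+\frac{t^4}{8n}. $$
Together with \eqref{eq:couple}, this proves \eqref{eq:large}. \qed

\end{document}
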